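# Optimal Indexable Founder Graphs from Arbitrary Alignments in Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Mäkinen et al. construct a repeat-free founder graph of minimum block width from a *gapless* alignment with $m$ rows and $n$ columns in $O(mn)$ time. They ask for the same bound with gaps. Later work achieved it only for the weaker semi-repeat-free property.

We remove the gapless assumption, keeping both the repeat-free property and the $O(mn)$ bound. In the same time we can instead minimize the block height, the number of nodes, or the total label length. For semi-repeat-free graphs, we improve the worst-case time for minimum height from $O(mn^2\log\sigma)$ to $O(mn)$. We also show that minimizing their total label length needs time essentially quadratic in $n$ under the Orthogonal Vectors Hypothesis. Finally, we solve the original gapless problem in time near-linear in the LZ77 size of the alignment.

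## 1. Problem and results

### Definitions

An *alignment* is an $m\times n$ matrix of letters and gaps. The letters come from an integer alphabet of size $\sigma=O(mn)$. We work on the word RAM with $\Omega(\log mn)$-bit words.

Number the column boundaries $0,\dots,n$. Let $T_i$ be row $i$ without its gaps, and let $p_i(x)$ be the number of letters in the first $x$ columns of row $i$. Write $T(a..b]$ for $T[a+1]\cdots T[b]$.

For $x<y$, the *segment* $(x,y)$ consists of columns $x+1,\dots,y$. Its *labels* are the strings
$$A_i(x,y)=T_i(p_i(x)..p_i(y)].$$
Its *width* is $y-x$. Its *height* $H(x,y)$ is the number of distinct labels, and its *size* $Z(x,y)$ is their total length.

A *segmentation* is a sequence of cuts $0=x_0<\dots<x_b=n$ whose segments have only nonempty labels. Its *founder graph* has one block per segment and, in each block, one node $v$ per distinct label $\ell(v)$. Nodes $v,w$ of consecutive blocks are joined by an edge if some row spells $\ell(v)\ell(w)$ across the two segments. The *size* of the graph is its total label length.

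An occurrence of a string in the graph may start inside a node and continue along a path. Following [1, 2], the graph is:

- **repeat-free (RF)** if every occurrence of every label $\ell(v)$ starts at the beginning of $v$;
- **semi-repeat-free (SRF)** if every such occurrence starts at the beginning of some node in the block of $v$.

Both classes can be indexed for linear-time pattern matching. RF graphs also reduce to Wheeler graphs in polynomial time [2]. The classes coincide for gapless alignments.

### Previous results

Mäkinen et al. [1] minimize the maximum width of an RF graph in $O(mn)$ time for gapless alignments. They leave open an extension to gaps with the same running time.

For alignments with gaps, Equi et al. [2] give polynomial algorithms that optimize width, height, or the number of blocks. They obtain near-linear time for SRF graphs under the width and block objectives. Their RF construction is near-linear only in a parameterized sense.

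Rizzo et al. [3] obtain $O(mn)$ time for these two SRF objectives, and for height in the gapless case. For height with gaps their bound is $O(mn\alpha\log\sigma)$, where the parameter $\alpha$ can be $\Theta(n)$. They reach linear time for a surrogate measure, the prefix-aware height.

Without any indexability constraint, the number of nodes and the size can be minimized in linear time for gapless alignments, subject to width bounds [4].

### New results

Fix a class (RF or SRF), width bounds $1\le L\le U$, and a height bound $h\ge1$. Call a segmentation *feasible* if its graph is in the class, all widths lie in $[L,U]$, and all heights are at most $h$. Taking $L=1$, $U=n$, $h=m$ makes the bounds vacuous.

**Theorem 1.** For any alignment and either class, one can deterministically, in $O(mn)$ time, either report that no feasible segmentation exists or construct the graph of a feasible segmentation minimizing any chosen one of:

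- (a) the maximum width;
- (b) the maximum height;
- (c) $\kappa_1\cdot\#\text{blocks}+\kappa_2\cdot\#\text{nodes}+\kappa_3\cdot\text{size}$.

Here the $\kappa_j$ are given $O(\log mn)$-bit integers of any sign. For the SRF class we require $\kappa_3=0$.

The last restriction is necessary under the Orthogonal Vectors Hypothesis (OVH).

**Theorem 2.** Unless OVH fails, there are no constants $c$ and $\varepsilon>0$ such that a minimum-size SRF graph can be found in $O(m^cn^{2-\varepsilon})$ time. This holds over a constant alphabet and without width or height bounds.

For alignments with gaps, the comparison is as follows.

| Objective | RF, before | RF, here | SRF, before | SRF, here |
|---|---|---|---|---|
| Width, or number of blocks | polynomial or parameterized [2] | $O(mn)$ | $O(mn)$ [3] | $O(mn)$ |
| Height | polynomial [2] | $O(mn)$ | $O(mn^2\log\sigma)$ [3] | $O(mn)$ |
| Number of nodes | – | $O(mn)$ | – | $O(mn)$ |
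| Size | – | $O(mn)$ | – | quadratic in $n$ under OVH |

Our last result beats $O(mn)$ in the original setting of [1] when the input is sufficiently compressible.

**Theorem 3.** Let a gapless alignment be given by the $z$-phrase LZ77 parse of its rows, concatenated with separators. A Las Vegas algorithm finds the minimum possible maximum width of an RF segmentation in $O(z\operatorname{polylog}(mn))$ time. It can then list the cuts of an optimal segmentation in $O(\log mn)$ time each.

For example, $z=O(n+m+D)$ if the rows differ from one reference by $D$ substitutions in total.

### Approach

Gaps destroy the monotonicity used in [1]. For the rows `AC-` and `A-C`, the segments $(0,1),(0,2),(0,3)$ have heights $1,2,1$. Only the middle one has a label that is a proper prefix of another, which the RF property forbids.

Theorem 1 rests on three structural facts that restore enough monotonicity.

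1. The RF condition is the conjunction of a condition monotone in $y$ and a condition monotone in $x$ (Section 2).
2. The thresholds of each condition split into at most $m$ monotone sequences (Section 3).
3. On usable segments, the height, and in the RF case also the size, is determined by one threshold per row (Section 4).

### Standard tools

For a text over an integer alphabet, the suffix array and a structure for constant-time longest common prefix (lcp) queries can be built in linear time [8, 9, 10].

Let $\mathrm{PLCP}[q]$ be the lcp of suffix $q$ with its lexicographic predecessor, or $0$ if it has none. Then $\mathrm{PLCP}[q+1]\ge \mathrm{PLCP}[q]-1$ [9].

An integer array can be maintained under appends in $O(1)$ amortized time, with range-minimum queries in $O(1)$ time [6, Lemma 7].

## 2. A two-sided characterization

If $W=T_k(a..b]$, we say that $W$ occurs in row $k$ with *start* $a$ and *end* $b$. A segment $(x,y)$ whose labels are all nonempty is:

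- *left-anchored* if every occurrence of one of its labels in any row $k$ has start $p_k(x)$;
- *right-anchored* if every such occurrence has end $p_k(y)$.

A segment with an empty label is neither.

The SRF half of the next lemma is due to Equi et al. [2].

**Lemma 4.** The graph of a segmentation is SRF if and only if all its segments are left-anchored. It is RF if and only if all its segments are both left- and right-anchored.

*Proof.* Every row is spelled by a path. Let $v$ be a node of segment $(x,y)$, and consider an occurrence of $\ell(v)$ in row $k$. If the graph is SRF, the occurrence starts at the beginning of that row's node in this block, so its start is $p_k(x)$. If the graph is RF, that node is $v$, so its end is $p_k(y)$.

Conversely, suppose all segments are left-anchored. If a row spells $\ell(u)\ell(w)$ across two consecutive segments, the occurrence of $\ell(w)$ must start at their common boundary. So the row passes through $u$ and $w$. Hence every path with at most two nodes lies on a row.

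Take an occurrence of $\ell(v)$ that starts in $v_1$ and ends in $v_t$, along a path $v_1,\dots,v_t$. If $t\ge3$, then $\ell(v_2)$ occurs inside $\ell(v)$ at a positive offset. In a row through $v$, this occurrence starts at no cut, which contradicts left-anchoring.

Thus $t\le2$, and the occurrence lies on a row. By left-anchoring, it starts at the beginning of that row's node in the block of $v$. If the segment is also right-anchored, the occurrence is the whole label of this node, so the node is $v$. ∎

If $(x,y)$ is left-anchored and $y'>y$, then so is $(x,y')$. Indeed, an occurrence of an extended label gives an occurrence of the original label with the same start. Symmetrically, right-anchoring is preserved when $x$ decreases.

Let $f(x)$ be the least $y$ for which $(x,y)$ is left-anchored, or $n+1$ if there is none. Let $g(y)$ be the greatest $x$ for which $(x,y)$ is right-anchored, or $-1$ if there is none. By Lemma 4, the usable segments are exactly those satisfying
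$$\text{SRF: } f(x)\le y,\qquad\qquad \text{RF: } f(x)\le y\ \text{ and }\ x\le g(y).\tag{1}$$

A linear-time algorithm for $f$ is known [3]. We include a short one, whose notation we need later.

**Lemma 5.** The functions $f$ and $g$ can be computed in $O(mn)$ time.

*Proof.* Let $X$ be the concatenation of the $T_i$, each followed by its own unique separator. Let $s_i(x)$ be the suffix of $X$ that starts after the first $p_i(x)$ letters of $T_i$. For $k\ge0$ put
$$\operatorname{next}_i(x,k)=\min\{y: p_i(y)>p_i(x)+k\},$$
with value $n+1$ if the set is empty. A table giving the column of each letter evaluates this in constant time.

For fixed $x$, call the suffixes $s_1(x),\dots,s_m(x)$ *marked*. Let $\lambda_i(x)$ be the largest lcp of $s_i(x)$ with an unmarked suffix, or $0$ if there is none. The label $A_i(x,y)$ is nonempty and occurs only at marked suffixes exactly when its length exceeds $\lambda_i(x)$. Therefore
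$$f(x)=\max_i \operatorname{next}_i(x,\lambda_i(x)).$$

One radix sort of all pairs $(x,\text{rank of }s_i(x))$ orders the marked suffixes for every $x$. Split their ranks into maximal runs of consecutive integers. The value $\lambda_i(x)$ is attained at a suffix bordering the run of $s_i(x)$, so it takes at most two lcp queries.

To compute $g$, run the same algorithm on the mirrored alignment. ∎

## 3. At most $m$ monotone chains

With gaps, $f$ need not be monotone. However, the number of rows bounds the length of its decreasing subsequences.

**Lemma 6.** The boundaries $0,\dots,n$ can be partitioned in $O(mn)$ time into at most $m$ sets, called *$f$-chains*, on each of which $f$ is nondecreasing. The same holds for $g$.

*Proof.* Suppose $x_1<\dots<x_q$ and $f(x_1)>\dots>f(x_q)$. We show that $q\le m$.

For rows $i,k$, write $i\sim_j k$ if $p_k(x_r)-p_i(x_r)$ has the same value for all $r\in\{j,\dots,q\}$. Each $\sim_j$ is an equivalence relation, and $\sim_j$ refines $\sim_{j+1}$. Since there are only $m$ rows, it suffices to show that every refinement is strict.

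Fix $j<q$ and let $y=f(x_{j+1})$, so $y\le n$. The segment $(x_r,y)$ is left-anchored for every $r>j$, but $(x_j,y)$ is not. The labels of $(x_j,y)$ are nonempty, because they contain those of $(x_{j+1},y)$. Hence some $A_i(x_j,y)$ occurs in a row $k$ with start $p_i(x_j)+\Delta$, where
$$\Delta\ne p_k(x_j)-p_i(x_j).$$

For each $r>j$, this occurrence contains an occurrence of $A_i(x_r,y)$ with start $p_i(x_r)+\Delta$. Left-anchoring gives $\Delta=p_k(x_r)-p_i(x_r)$. Thus $i\sim_{j+1}k$ but $i\not\sim_j k$, as required.

Now use the usual greedy partition. Scan $x=0,\dots,n$, and append $x$ to the first chain whose last element $x'$ satisfies $f(x')\le f(x)$. Open a new chain if there is none.

An element placed in chain $c>1$ has an earlier element in chain $c-1$ with a strictly larger value. Following these elements back gives a strictly decreasing subsequence of length $c$. So at most $m$ chains are opened, and each insertion takes $O(m)$ time.

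The claim for $g$ follows by mirroring. ∎

## 4. Heights and sizes

In the gapless case, heights can be read from the co-lexicographic order of the row prefixes [5, 7]. With gaps this fails for arbitrary segments. It remains correct for left-anchored ones.

For each $y$, sort the prefixes $T_i(0..p_i(y)]$ by their reversals. Let $d_i(y)$ be the length of the longest common suffix of prefix $i$ and its predecessor in this order, or $0$ for the first prefix. Define
$$u_i(y)=\max\{x: p_i(y)-p_i(x)>d_i(y)\},\qquad H_y(x)=|\{i: x\le u_i(y)\}|,$$
with $u_i(y)=-1$ if the set is empty. The mirrored computation in Lemma 5 supplies the orders and lcp values, so all $u_i(y)$ are found in $O(mn)$ time. The function $H_y$ is nonincreasing, and $H_y(y)=0$.

**Lemma 7.** If $(x,y)$ is left-anchored, then $\{i:x\le u_i(y)\}$ contains exactly one row for each distinct label. In particular, $H(x,y)=H_y(x)$.

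*Proof.* Let $W$ be a label. If $T_k(0..p_k(y)]$ ends with $W$, then this occurrence has start $p_k(x)$, so $A_k(x,y)=W$. The converse is immediate.

Thus the rows with label $W$ are exactly the rows whose prefixes end with $W$. They are consecutive in the sorted order. The first has $d_i(y)<|W|$, and the others have $d_i(y)\ge|W|$. For these rows, $d_i(y)<|W|$ is equivalent to $x\le u_i(y)$. ∎

For RF segments we can choose the representatives by thresholds that are themselves monotone. Define
$$t_i(x)=\operatorname{next}_i\bigl(x,\mathrm{PLCP}[s_i(x)]\bigr).$$

**Lemma 8.** Each $t_i$ is nondecreasing. If $(x,y)$ is both left- and right-anchored, then
$$Z(x,y)=\sum_{i:\ t_i(x)\le y}\bigl(p_i(y)-p_i(x)\bigr).$$

*Proof.* By the PLCP inequality, $p_i(x)+\mathrm{PLCP}[s_i(x)]$ is nondecreasing in $x$. Hence so is $t_i$.

Let $W$ be a label. By the two anchoring conditions, the suffixes of $X$ that begin with $W$ are exactly the $s_k(x)$ with $A_k(x,y)=W$. They form an interval of the suffix array. The first of them, and no other, has PLCP value below $|W|$. So exactly one row with label $W$ satisfies $t_i(x)\le y$. ∎

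## 5. Proof of Theorem 1

Let $\mathrm{lo}(y)$ be the least $x\ge\max(0,y-U)$ with $H_y(x)\le h$. Put $\mathrm{hi}(y)=\min(g(y),y-L)$ for RF, and $\mathrm{hi}(y)=y-L$ for SRF. Call $(x,y)$ *allowed* if
$$f(x)\le y\quad\text{and}\quad \mathrm{lo}(y)\le x\le \mathrm{hi}(y).\tag{2}$$
By (1) and Lemma 7, a segmentation is feasible exactly when all its segments are allowed.

We will need, for each boundary, sorted lists of $O(m)$ integers from $[-1,n+1]$. All these lists are sorted together by radix sort in $O(mn)$ time. In particular, sorting the $u_i(y)$ gives all values $\mathrm{lo}(y)$.

Let $S(y)$ be the optimal cost of a sequence of allowed segments from $0$ to $y$. Set $S(0)=0$, and $S(y)=\infty$ if there is no such sequence. We compute $S(1),\dots,S(n)$ in order and record a minimizing predecessor for each.

### 5.1 Additive objectives and height

For objective (c), the recurrence is
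$$S(y)=\min_{x:\ (x,y)\text{ allowed}}\bigl(S(x)+\kappa_1+\kappa_2H(x,y)+\kappa_3Z(x,y)\bigr).\tag{3}$$

**States.** For an $f$-chain $C$, let $\theta_C(x)=f(x')$, where $x'$ is the largest element of $C$ not exceeding $x$. Put $\theta_C(x)=0$ if there is none. This function is nondecreasing. If $C(x)$ denotes the chain containing $x$, then $\theta_{C(x)}(x)=f(x)$.

Let $\Theta$ be the indexed family of all functions $\theta_C$ and $t_i$. It has at most $2m$ members, all nondecreasing. The *state* of $(x,y)$ is
$$Q(x,y)=\{\theta\in\Theta:\theta(x)\le y\}.$$
It has two useful descriptions.

- For fixed $x$, sort $\Theta$ by $\theta(x)$, and let $Q_j(x)$ consist of the first $j$ members. If $|Q(x,y)|=j$, then $Q(x,y)=Q_j(x)$.
- For fixed $y$, let $\pi_\theta(y)=\max\{x:\theta(x)\le y\}$, or $-1$ if the set is empty. Then $\theta\in Q(x,y)$ exactly when $x\le\pi_\theta(y)$. One linear scan per function computes all these values.

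**Arrays.** Keep range-minimum arrays $K_0,\dots,K_{|\Theta|}$. Once $S(x)$ is known, append to each $K_j$ the entry
$$K_j[x]=\begin{cases}S(x)-\kappa_3\displaystyle\sum_{i:\ t_i\in Q_j(x)}p_i(x)&\text{if }\theta_{C(x)}\in Q_j(x),\\ \infty&\text{otherwise.}\end{cases}$$
One pass over the sorted list for $x$ computes all these entries in $O(m)$ time.

**Computing $S(y)$.** Split the range $[\mathrm{lo}(y),\mathrm{hi}(y)]$ after every point $\pi_\theta(y)$ and every point $u_i(y)$. This gives at most $3m+1$ intervals. On each interval $I$, the state has a constant value $Q$, and $H_y$ has a constant value $\eta$. Form the candidate
$$\kappa_1+\kappa_2\eta+\kappa_3\sum_{i:\ t_i\in Q}p_i(y)+\min_{x\in I}K_{|Q|}[x].\tag{4}$$
The required entries already exist, because $\mathrm{hi}(y)<y$.

For $x\in I$ we have $Q_{|Q|}(x)=Q$. If $f(x)>y$, then $K_{|Q|}[x]=\infty$. Otherwise $(x,y)$ is allowed, and Lemmas 7 and 8 show that $x$ contributes the same value to (4) as to (3). Lemma 8 is needed only when $\kappa_3\ne0$, hence only in the RF case. So $S(y)$ is the least candidate.

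Sweep the intervals in order, updating $|Q|$, $\eta$, and the sum in (4) in constant time per splitting point. Each interval needs one range-minimum query. The total is $O(m)$ time per boundary.

For objective (b), set $\kappa_3=0$ in the arrays and replace (4) by
$$\max\bigl(\eta,\ \min_{x\in I}K_{|Q|}[x]\bigr).$$
The same argument applies.

### 5.2 Width

For objective (a), $S(y)$ is the minimum of
$$\mathrm{val}_y(x)=\max(S(x),\,y-x)$$
over allowed segments $(x,y)$.

The function $\mathrm{hi}$ is nondecreasing on each $g$-chain, for either class. For an $f$-chain $C$, put
$$P_C(y)=\{x\in C: f(x)\le y,\ x\le \mathrm{hi}(y)\}.$$
This is a prefix of $C$. It only grows as $y$ increases within a single $g$-chain.

Keep one deque for each pair $(C,D)$ of an $f$-chain and a $g$-chain. To process $y\in D$, do the following for every $C$.

1. Append, in increasing order, the elements of $P_C(y)$ not previously inserted in this deque. Before appending $x$, remove elements $x'$ from the back while $S(x')\ge S(x)$.
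2. While the deque has at least two elements and the first two, $z_1<z_2$, satisfy $y-z_1\ge S(z_2)$, remove $z_1$.

Suppose $P_C(y)$ is nonempty, and let $z_1<z_2<\cdots$ be the resulting deque.

**The front $z_1$ minimizes $\mathrm{val}_y$ on $P_C(y)$.** In either step, the removed element is dominated by a larger inserted element, meaning that the latter has no greater $\mathrm{val}_{y'}$ for any $y'\ge y$. In step 1 this element is $x$. In step 2 it is the second element, since both terms of its maximum are at most the distance from the removed element to $y'$.

By transitivity, every removed element is dominated by a current one. The values $S(z_j)$ are strictly increasing. If $z_2$ exists, then also $y-z_1<S(z_2)$. Therefore $\mathrm{val}_y(z_1)<S(z_2)\le\mathrm{val}_y(z_j)$ for all $j\ge2$, which proves the claim.

**Enforcing $\mathrm{lo}(y)$.** If $z_1\ge\mathrm{lo}(y)$, then $z_1$ is a best allowed predecessor in $C$.

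Otherwise, consider any $x\in P_C(y)$ with $x\ge\mathrm{lo}(y)>z_1$. No element larger than $z_1$ has been removed from the front, since $z_1$ is still present. So $x$ is either in the deque or was removed from the back by a larger element with no greater $S$-value. Repeating this argument ends at some $z_j$ with $j\ge2$. Hence
$$S(x)\ge S(z_2)>y-z_1>y-x,$$
and $\mathrm{val}_y(x)=S(x)$.

The best allowed predecessor in $C$ is therefore found by one range-minimum query on the $S$-values of $C$. For this purpose we keep one append-only array per $f$-chain. A table of size $O(mn)$ gives the rank of each boundary in each chain.

Taking the best predecessor over all $C$ gives $S(y)$.

**Time.** There are at most $\min(m,n+1)^2=O(mn)$ deques. Each boundary is inserted at most once into each of at most $m$ deques, and each $y$ examines at most $m$ deques. The total is $O(mn)$.

### 5.3 Writing the graph

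If $S(n)=\infty$, there is no feasible segmentation. Otherwise the recorded predecessors give an optimal one.

For each of its segments, the order used in Lemma 7 groups the rows by label in $O(m)$ time. The labels have total length at most $mn$. By the proof of Lemma 4, the edges are exactly the pairs of consecutive nodes along rows. Radix sort removes duplicate edges in $O(mn)$ time. ∎

## 6. Proof of Theorem 2

The Orthogonal Vectors problem asks whether given vectors $a_1,\dots,a_N,b_1,\dots,b_N\in\{0,1\}^d$ include a pair with $\langle a_t,b_s\rangle=0$. OVH states that it has no $O(N^{2-\varepsilon}\operatorname{poly}(d))$-time algorithm for any $\varepsilon>0$. It follows from the Strong Exponential Time Hypothesis [11].

Append $d$ zeros to each $a_t$, and append to each $b_s$ its complement. The inner products are unchanged. Each $b_s$ now has exactly $d$ ones and $d$ zeros.

### Construction

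The alignment has two *guard rows* and $4d$ pairs of rows. There are $2d$ *vector pairs*, one per coordinate, together with $d$ *left pairs* and $d$ *right pairs*. Each pair has an upper and a lower row. Unspecified entries are gaps. The columns form five zones:

$$\text{tag zone 1},\quad \text{zone A},\quad \text{tag zone 2},\quad \text{zone B},\quad \text{tag zone 3}.$$

**Tag zones.** Each has $\tau+1$ columns, where $\tau=O(\log 2d)$. In the first $\tau$ columns, both rows of a pair spell the same *tag*. This is `#` followed by a fixed-length binary code identifying the pair and the zone. The last column is the *switch column*. Its upper and lower entries are:

| | switch 1 | switch 2 | switch 3 |
|---|---|---|---|
| vector pair | gap, gap | `F`, gap | `0`, `1` |
| left pair | `0`, `1` | gap, gap | gap, gap |
| right pair | `0`, `1` | `0`, `1` | gap, gap |

One guard has a letter in the first column of each tag zone. The other has a letter in each switch column. These six letters are distinct and occur nowhere else.

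**Zone A** has $N$ *steps* of two columns each. In step $t$:

- Both rows of vector pair $k$ have `F` in the first column if $a_t[k]=0$, and in the second column otherwise.
- Both rows of one fixed left pair have `F` in the second column. The other left pairs have it in the first column.

**Zone B** also has $N$ steps of two columns. In step $s$:

- The upper row of every vector pair has `F` in the second column.
- The lower row of vector pair $k$ has `F` in the first column if $b_s[k]=0$, and in the second column otherwise.
- Both rows of every right pair have `F` in the first column.

Thus $m=8d+2$ and $n=4N+3\tau+3$, and there are ten letters. Each boundary of zone A or B is the midpoint or the end of a step, where the start of the zone counts as the end of step $0$.

### The possible segmentations

Guard labels must be nonempty. So there are at most three segments, and each contains a whole tag zone. With three segments, the first cut $x$ is a boundary of zone A and the second cut $y$ is a boundary of zone B.

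Every such choice of $x,y$ is SRF. The guard labels are unique letters. Any other label contains a tag, so it can occur only in its own pair, with the tags aligned. For each segment, the two rows of a pair have equally many letters between the start of the segment and its tag, so the occurrence has the required start. The only possible exception is a vector pair in the third segment. There, switch 3 prevents any occurrence in the other row.

Define the *saving* of a segmentation as the number of letters in the alignment minus the size of its graph. Only rows of the same pair can have equal labels. So the saving is the total length of the labels on which the two rows of a pair agree. Put
$$B=3d(N+2\tau).$$
We show that the saving can exceed $B$ exactly when an orthogonal pair exists.

### Three segments

Let $\mu_k$ count the letters `F` before $x$ in one row of vector pair $k$. Let $\nu$ be the corresponding count, summed over the left pairs. Then:

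- at the end of step $t$, we have $\mu_k=t$ and $\nu=dt$;
- at the midpoint of step $t$, we have $\mu_k=t-a_t[k]$ and $\nu=dt-1$.

Let $y$ be the midpoint or the end of step $s$. The left pairs together save $d(N+2\tau)-\nu$. The right pairs together save $d(N-s+\tau)$.

Vector pair $k$ saves $\tau+\mu_k$ in the first segment and nothing in the third. Its middle labels agree exactly when $y$ is a midpoint and $b_s[k]=0$. In that case it saves a further $N-\mu_k+\tau+s$.

If $y$ is a midpoint, the total saving is therefore
$$B+\sum_{k:\ b_s[k]=1}\mu_k-\nu=
\begin{cases}B&\text{if $x$ is the end of a step},\\ B+1-\langle a_t,b_s\rangle&\text{if $x$ is the midpoint of step $t$.}\end{cases}$$

If $y$ is the end of a step, the saving is at most
$$2dN+5d\tau+\sum_k\mu_k-\nu\ \le\ 3dN+5d\tau+1\ \le\ B.$$

### Fewer segments

With one segment the saving is zero. Suppose there are two.

If switch 2 lies in the second segment, the right pairs save nothing. Each of the other $3d$ pairs saves at most $N+2\tau$, so the total is at most $B$.

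Otherwise the cut is the midpoint or the end of some step $s$ of zone B. At most $d$ vector pairs save anything, and each of those saves $N+2\tau+s$. Each left pair saves $\tau$, and each right pair saves $N-s+\tau$. The total is at most $d(2N+4\tau)\le B$.

Hence the minimum size decides the Orthogonal Vectors instance. An $O(m^cn^{2-\varepsilon})$-time algorithm would refute OVH. ∎

The exponent of $n$ is tight. Lemma 7 gives the size of any left-anchored segment in $O(m)$ time, so (3) can be evaluated directly in $O(mn^2)$ time.

## 7. Proof of Theorem 3

Now the alignment is gapless, so left- and right-anchoring coincide. Let $Y$ be the rows joined by the separator `#` and terminated by a unique smallest separator. Number its positions from $0$, and put $\mathrm{col}(q)=q\bmod(n+1)$.

We use two results of Kempa and Kociumaka. Both take the LZ77 parse of $Y$ as input.

- The Burrows–Wheeler transform (BWT) of $Y$ has $r=O(z\log^2|Y|)$ runs. A Las Vegas algorithm computes them in $O(z\operatorname{polylog}|Y|)$ time [12].
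- After $O(z\operatorname{polylog}|Y|)$ preprocessing time, suffix array and lcp queries take polylogarithmic time [13].

Consider two lexicographically adjacent suffixes $q,q'$ with $\mathrm{col}(q)\ne\mathrm{col}(q')$, and let $\ell$ be their lcp. Their common prefix contains no separator. We say that they *generate* the intervals $[\mathrm{col}(q),\mathrm{col}(q)+\ell]$ and $[\mathrm{col}(q'),\mathrm{col}(q')+\ell]$.

Let $\mathcal I$ consist of the intervals generated by those pairs whose two BWT symbols differ. Then $|\mathcal I|\le2r$, and the cited results compute $\mathcal I$ within the claimed time. The next proof uses the standard reduction to irreducible lcp values [14].

**Lemma 9.** A segment $(x,y)$ fails to be left-anchored exactly when $[x,y]$ is contained in an interval of $\mathcal I$.

*Proof.* Containment gives a label with an occurrence in a different column.

Conversely, suppose a label $W$ occurs in a column other than $x$. The suffix array interval of $W$ then contains two adjacent suffixes $q,q'$, exactly one of which has column $x$. They generate an interval containing $[x,y]$.

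If their BWT symbols agree, that symbol is not a separator, since their columns differ. The suffixes $q-1,q'-1$ are then adjacent too. Their columns are smaller by one and their lcp is larger by one, so they also generate an interval containing $[x,y]$. Columns cannot decrease forever, so we eventually reach a pair with different BWT symbols. ∎

Let $E(x)=\max\{e:[s,e]\in\mathcal I,\ s\le x\}$, or $-1$ if the set is empty. By Lemma 9,
$$f(x)=1+\max(x,E(x)).$$
Split $[0,n-1]$ into $O(r)$ ranges by starting a new range at every endpoint of an interval of $\mathcal I$. On each range $[j,k]$, the function $E$ is constant, and either $E\le j$ or $E>k$. Accordingly, the range is either *free*, with $f(x)=x+1$ throughout, or *constant*, with $f$ equal to one value $F>k$.

To test a width bound $w\ge1$, we compute the set $R$ of boundaries reachable from $0$ by steps $x\to y$ with $f(x)\le y\le x+w$. Start with $R=\{0\}$ and process the ranges from left to right, skipping those that miss $R$.

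- In a constant range, no step stays inside the range. If $x$ is its largest member in $R$, its reachable members together reach exactly $[F,x+w]$. Add this interval to $R$ if it is nonempty.
- In a free range, let $x$ be its smallest member in $R$. Unit steps reach the rest of the range, so its reachable members together reach exactly $[x+1,k+w]$. Add this interval to $R$.

The left endpoints of the added intervals are nondecreasing, and so are the right endpoints. We can therefore store $R$ as a sorted array of $O(r)$ intervals and answer each query by binary search. The bound $w$ is feasible exactly when $n\in R$.

The bound $w=n$ is always feasible. Binary search on $w$ thus finds the optimum in $O(r\log^2 mn)$ time.

To list the cuts, start from $y=n$ and find a stored interval containing $y$. If it came from a constant range, the preceding cut is the boundary $x$ that generated it. If it came from a free range $[j,k]$, take $\min(y-1,k)$. In both cases the preceding cut is reachable and the step is valid. Repeat until $y=0$, spending $O(\log mn)$ time per cut. ∎
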